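\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}

\allowdisplaybreaks

\begin{document}

\title[Almost primes between cubes]{A short proof that there are almost primes between cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston, Sorenson, Thomas and Webster recently proved that every interval $(n^3,(n+1)^3)$ with $n\geq 1$ contains an integer with at most two prime factors, counted with multiplicity. Their proof combines an explicit linear sieve with a computation of about 415,000 core hours. In this paper we give a short proof that needs neither. For $n\geq 10^{10}$ we use a single weight, built from squares of Selberg type, whose average can be estimated by hand. For smaller $n$ we use Bertrand's postulate and a table of prime gaps published in 1989.
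\end{abstract}

\keywords{Sieve methods, almost primes, short intervals}
\subjclass[2020]{11N05, 11N36}

\maketitle

\section{Introduction}

\subsection{Overview}

It is expected that any two consecutive positive cubes are separated by a prime. Ingham \cite{ingham} proved in 1937 that there are at most finitely many exceptions, but the explicit form of his argument given by Dudek \cite{dudek} applies to $(n^3,(n+1)^3)$ only once $n\geq\exp(\exp(33.3))$. To obtain a statement valid for every $n$, one can ask instead for an integer $a$ for which $\Omega(a)$, the number of prime factors counted with multiplicity, is small.

In this direction, Dudek and Johnston \cite{dudekjohnston} found an integer with $\Omega(a)\leq 4$ between any two consecutive squares, and Campbell \cite{campbell} has since lowered $4$ to $3$. For cubes, Johnston, Sorenson, Thomas and Webster proved the following.

\begin{theorem}[{\cite[Theorem~1.4]{JSTW}}]\label{mainthm}
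Let $n$ be a positive integer. Then some integer $a$ with $n^3<a<(n+1)^3$ satisfies $\Omega(a)\leq 2$.
\end{theorem}

All three results rest on the explicit linear sieve of Bordignon, Johnston and Starichkova \cite{BJS}. In \cite{JSTW}, this sieve is combined with Richert's logarithmic weights \cite{richert} and a computer-assisted bound for partial Mertens products to treat $n^3\geq 10^{40}$. The remaining cubes are covered by a search for primes that took about 415,000 core hours \cite[Theorem~1.3]{JSTW}.

The purpose of this paper is to give a simpler proof of Theorem~\ref{mainthm}. We do not use the linear sieve, and we neither use nor reprove the outcome of that search. Our sieve argument starts at $n^3=10^{30}$ and gives the following count.

\begin{theorem}\label{countthm}
If $n\geq 10^{10}$, then $(n^3,(n+1)^3)$ contains more than $n^2/(25\log n)$ square-free integers $a$ with $\Omega(a)\leq 2$.
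\end{theorem}

To prove Theorem~\ref{countthm}, we work with the divisor sums
\begin{equation}\label{thetadef}
    \theta_R(a):=\sum_{d\mid a}\mu(d)\,h(R/d),\qquad\text{where}\quad h(t):=\sum_{1\leq m\leq t}\frac1m.
\end{equation}
These are a variant of the usual Selberg weights, with $h(R/d)$ in place of $\log(R/d)$. The change makes their mean square on the multiples of a prime easy to bound. With $z=(n+1)^{2/3}$, $y=(n+1)^{3/2}$ and $z_p=(z^3/p)^{1/2}$, we then set
\begin{equation}\label{wdef}
    w(a):=\Bigg(2-\sum_{\substack{p\mid a\\ p\leq z}}1\Bigg)\theta_z(a)^2-\frac43\sum_{\substack{p\mid a\\ z<p\leq y}}\theta_{z_p}(a)^2 .
\end{equation}
The key observation is that the first term can be positive only if $a$ has at most one prime factor up to $z$, and then each divisor sum in \eqref{wdef} has at most two non-zero terms. From this we deduce that $w(a)\leq 0$ whenever $a<(n+1)^3$ has three or more distinct prime factors. On the other hand, the average of $w$ over our interval is at least $(2-1-0.79)\log z-O(1)$, with a small explicit constant. No lower bound for a sifting function is needed.

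Several of the ingredients are classical. Multiplying a square by a factor that counts prime divisors is Selberg's $\Lambda^2\Lambda^-$ method (see \cite{selberg} and \cite[Chapter~7]{opera}), recently applied to another explicit problem by Dudek and Dunn \cite{dudekdunn}. The first factor in \eqref{wdef} is a weight of Kuhn's type \cite{kuhn}, and the inequality behind Richert's weights reappears in the proof of Proposition~\ref{signprop}. Sifting the multiples of $p$ by a Selberg sieve whose level depends on $p$ is familiar from the work of Ankeny and Onishi \cite{ankenyonishi}. For small $n$, we adapt Campbell's construction of semiprimes from prime gaps \cite[Lemma~2.1]{campbell}.

Apart from textbook facts, we quote three results: a table of prime gaps (Lemma~\ref{gaplem}) and explicit estimates for two standard sums (Lemmas~\ref{rslem} and~\ref{ralem}). Every other numerical step can be checked with a calculator.

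\subsection{Outline of paper}
Section~\ref{smallsect} deals with $n\leq 10^{10}$. In Section~\ref{prelimsect} we estimate the values and mean squares of $\theta_R$, and determine the sign of $w$. In Section~\ref{mainsect} we sum $w$ over the interval and deduce both theorems. Throughout, $p$ and $\ell$ denote primes and $\gamma$ is Euler's constant.

\section{Small values of \texorpdfstring{$n$}{n}}\label{smallsect}

We begin with two entries from the table of maximal prime gaps.

\begin{lemma}[\cite{youngpotler}; see also \cite{nicely}]\label{gaplem}
Let $p<p'$ be consecutive primes. Then $p'-p\leq 36$ if $p<15000$, and $p'-p\leq 674$ if $p<10^{13}$.
\end{lemma}

\begin{proposition}\label{smallprop}
Theorem~\ref{mainthm} holds for $n\leq 10^{10}$.
\end{proposition}

\begin{proof}
For $n=1,2,3$ take $a=2,11,29$. For $4\leq n\leq 24$ we have $n^3<15000$ and $3n^2>36$, so Lemma~\ref{gaplem} gives a prime in the interval.

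Now let $25\leq n\leq 10^{10}$. By Bertrand's postulate there is a prime $p$ with $n^2/600<p\leq n^2/300$. Since $2<n^3/p<600n<10^{13}$, Lemma~\ref{gaplem} gives a prime $\ell$ with $n^3/p<\ell<n^3/p+900$. Hence
\begin{equation*}
    n^3<p\ell<n^3+900p\leq n^3+3n^2<(n+1)^3.\qedhere
\end{equation*}
\end{proof}

\section{Sieve-theoretic preliminaries}\label{prelimsect}

For the rest of the paper, let $n\geq 10^{10}$ and put
\begin{equation*}
    \mcA:=\mathbb{Z}\cap(n^3,(n+1)^3),\qquad \mcA_k:=\{a\in\mcA:k\mid a\},\qquad H:=|\mcA|=3n(n+1).
\end{equation*}
As in the introduction, we take
\begin{equation*}
    z:=(n+1)^{2/3},\qquad y:=(n+1)^{3/2}=z^{9/4},\qquad z_p:=(z^3/p)^{1/2},
\end{equation*}
and we write $L:=\log z$. Every $a\in\mcA$ is less than $y^2$, and
\begin{equation}\label{sizes}
    z>10^6,\qquad L>15.35,\qquad 2.71z^3<0.91H.
\end{equation}
Moreover, since $z^{3/8}=(n+1)^{1/4}>300$,
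\begin{equation}\label{zpsize}
    300<z_p<z\qquad\text{for } z<p\leq y.
\end{equation}

\subsection{Two explicit estimates}

Both of the estimates that we quote involve the constant
\begin{equation*}
    c_0:=\gamma+\sum_p\frac{\log p}{p(p-1)}=1.33258\ldots.
\end{equation*}

\begin{lemma}[{\cite[Theorem~6]{rosser}}]\label{rslem}
For $t\geq 319$,
\begin{equation*}
    \Bigg|\sum_{p\leq t}\frac{\log p}{p}-\log t+c_0\Bigg|<\frac{1}{2\log t}.
\end{equation*}
In particular, the sum lies between $\log t-1.4$ and $\log t-1.25$ when $t\geq 10^6$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.2]{ramare}}]\label{ralem}
For $t\geq 1$,
\begin{equation*}
    \Bigg|\sum_{q\leq t}\frac{\mu^2(q)}{\varphi(q)}-\log t-c_0\Bigg|\leq\frac{3.95}{\sqrt t}.
\end{equation*}
In particular, the sum is less than $\log t+1.34$ when $t\geq 10^6$.
\end{lemma}

\subsection{An explicit Selberg sieve}

Since $h(t)=0$ for $t<1$, only divisors $d\leq R$ contribute to \eqref{thetadef}. At a prime we have $\theta_R(p)=h(R)-h(R/p)$, which equals $h(R)$ if $p>R$. Our first lemma shows that it is otherwise close to $\log p$.

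\begin{lemma}\label{valuelem}
Let $R\geq 300$. Then
\begin{gather}
    \log R+0.57<h(R)<\log R+0.58,\label{hbound}\\
    0\leq\theta_R(p)\leq\min\{h(R),\ \log p+0.58\},\label{thetaupper}\\
    |\theta_R(p)-\log p|\leq 0.55\,\frac{\log p}{\log R}\qquad\text{if }p\leq R.\label{thetaclose}
\end{gather}
\end{lemma}

\begin{proof}
Let $E(t):=t(h(t)-\log t-\gamma)$. By the Euler--Maclaurin formula, $\frac12-\frac1{12j}<E(j)<\frac12$ for integers $j\geq 1$. On $[j,j+1)$, the function $E$ decreases from $E(j)$ to $E(j+1)-1$. Hence $|E(t)|\leq 13/24$ for all $t\geq 1$, which gives \eqref{hbound}. Then \eqref{thetaupper} follows, because $h$ is non-decreasing and $h(t)\geq\max\{0,\log t\}$ for $t>0$. Finally, the maximum of $(t+1)/\log t$ on $[2,R]$ is at $t=R$. So, for $p\leq R$,
\begin{equation*}
    |\theta_R(p)-\log p|\leq\frac{13}{24}\cdot\frac{p+1}{R}\leq\frac{13}{24}\cdot\frac{R+1}{R}\cdot\frac{\log p}{\log R}\leq 0.55\,\frac{\log p}{\log R}.\qedhere
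\end{equation*}
\end{proof}

Next we estimate the sums
\begin{equation*}
    S_k(R):=\sum_{a\in\mcA_k}\theta_R(a)^2 .
\end{equation*}
The functions $\psi_q$ in the proof below are Selberg's pseudo-characters (see \cite{jutila}).

\begin{proposition}\label{meanprop}
If $R\geq 10^6$, then
\begin{equation}\label{meanlower}
    S_1(R)\geq H(\log R-0.2)-2.71R^2.
\end{equation}
If $R\geq 1$ and $k>1$ is a power of the prime $p$, then
\begin{equation}\label{meanupper}
    S_k(R)\leq\frac{H}{k}\,\theta_R(p)+2.71R^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $k$ be $1$ or a power of $p$, and let $M_k$ be the mean value of the periodic function $\theta_R^2$ over all positive multiples of $k$. Writing $\lambda_d=\mu(d)h(R/d)$ and expanding the square,
\begin{equation*}
    S_k(R)=\sum_{d,e}\lambda_d\lambda_e\,|\mcA_{[d,e,k]}|,\qquad \frac{M_k}{k}=\sum_{d,e}\frac{\lambda_d\lambda_e}{[d,e,k]},
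\end{equation*}
where $[d,e,k]$ is the least common multiple. Each $|\mcA_m|$ is within $1$ of $H/m$, and
\begin{equation*}
    \sum_d|\lambda_d|\leq\sum_{d}h(R/d)=\sum_{j\leq R}\frac{1}{j}\left\lfloor\frac{R}{j}\right\rfloor\leq\frac{\pi^2}{6}R.
\end{equation*}
Since $(\pi^2/6)^2<2.71$, it follows that
\begin{equation}\label{remainder}
    \left|S_k(R)-\frac{H}{k}M_k\right|\leq 2.71R^2.
\end{equation}

To compute $M_k$, define
\begin{equation*}
    \psi_q(a):=\prod_{\ell\mid(a,q)}(1-\ell)
\end{equation*}
for square-free $q$ coprime to $k$. If $\ell\nmid k$, then $\psi_\ell$ has mean $0$ and mean square $\ell-1$ on the multiples of $k$. By the Chinese remainder theorem, the $\psi_q$ are therefore orthogonal on the multiples of $k$, and $\psi_q$ has mean square $\varphi(q)$.

Let $I$ be the set of integers in $(0,R]$ if $k=1$, and in $(R/p,R]$ if $k>1$. For $k\mid a$ we have, on pairing the divisors $d$ and $pd$ in \eqref{thetadef} when $k>1$,
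\begin{equation*}
    \theta_R(a)=\sum_{\substack{d\mid a\\(d,k)=1}}\mu(d)\sum_{j:\ dj\in I}\frac1j
    =\sum_{m\in I}\frac1m\sum_{\substack{d\mid(a,m)\\(d,k)=1}}\mu(d)d
    =\sum_q s_q\psi_q(a).
\end{equation*}
Here $s_q$ is the sum of $1/m$ over those $m\in I$ for which $q$ is the product of the primes dividing $m$ but not $k$. Consequently,
\begin{equation}\label{diagonal}
    M_k=\sum_q\varphi(q)s_q^2,\qquad\text{while}\qquad\sum_q s_q=\sum_{m\in I}\frac1m .
\end{equation}

\smallskip
\noindent\textbf{Case 1:} $k=1$.\\
We sum the inequality $\varphi(q)s_q^2\geq 2s_q-1/\varphi(q)$ over square-free $q\leq R$. By \eqref{diagonal}, \eqref{hbound} and Lemma~\ref{ralem},
\begin{equation*}
    M_1\geq 2h(R)-\sum_{q\leq R}\frac{\mu^2(q)}{\varphi(q)}\geq\log R-0.2.
\end{equation*}
Together with \eqref{remainder}, this proves \eqref{meanlower}.

\smallskip
\noindent\textbf{Case 2:} $k>1$.\\
Write each $m\in I$ as $p^jm'$ with $p\nmid m'$. The ratio of two elements of $I$ is less than $p$, so distinct $m$ give distinct $m'$. If $m$ is counted in $s_q$, then $m'$ has the same prime factors as $q$. As $1/m\leq 1/m'$, we obtain
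\begin{equation*}
    s_q\leq\prod_{\ell\mid q}\left(\frac1\ell+\frac1{\ell^2}+\cdots\right)=\frac{1}{\varphi(q)}.
\end{equation*}
Thus \eqref{diagonal} gives $M_k\leq\sum_q s_q=\theta_R(p)$, and \eqref{meanupper} follows from \eqref{remainder}.
\end{proof}

\subsection{The weighted sieve}

We now show that the weight \eqref{wdef} detects almost primes.

\begin{proposition}\label{signprop}
Let $a\in\mcA$. Then $w(a)\leq 2h(z)^2$. If $a$ has at least three distinct prime factors, then $w(a)\leq 0$.
\end{proposition}

\begin{proof}
If two distinct primes up to $z$ divide $a$, then clearly $w(a)\leq 0$. We may therefore assume that all prime factors of $a$ exceed $z$, except possibly the least one, $p_1$. Then
\begin{equation}\label{collapse}
    \theta_R(a)=\theta_R(p_1)\qquad\text{for all }R\leq z,
\end{equation}
and the first claim follows from \eqref{thetaupper}.

Suppose that $a$ has prime factors $p_1<p_2<p_3$. Since $p_1p_2p_3<y^2$, we have $z<p_2<y$. Put
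\begin{equation*}
    T:=\frac43\sum_{\substack{p\mid a\\ z<p\leq y}}\theta_{z_p}(p_1)^2.
\end{equation*}
By \eqref{zpsize} and \eqref{collapse}, we must show that $T\geq\theta_z(p_1)^2$ if $p_1\leq z$, and that $T\geq 2h(z)^2$ if $p_1>z$.

\smallskip
\noindent\textbf{Case 1:} $p_1\leq z_{p_2}$.\\
Here $p_1\leq z$, and the term $p=p_2$ is enough. As $L>15.35$ and $z_{p_2}>300$, the estimate \eqref{thetaclose} gives $\theta_z(p_1)\leq 1.036\log p_1$ and $\theta_{z_{p_2}}(p_1)\geq 0.9\log p_1$. Hence
\begin{equation*}
    T\geq 1.08(\log p_1)^2\geq\theta_z(p_1)^2.
\end{equation*}

\smallskip
\noindent\textbf{Case 2:} $p_1>z_{p_2}$.\\
Every prime $p$ occurring in $T$ satisfies $p\geq p_2$ or $p=p_1>z$. Either way $z_p<p_1$, so $\theta_{z_p}(p_1)=h(z_p)$. By \eqref{hbound} and the relation $z^3=z^{3/4}y$,
\begin{equation*}
    2h(z_p)\geq\frac34L+\log\frac{y}{p}+1.14\geq\frac34h(z)+\left(\log\frac{y}{p}+0.7\right).
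\end{equation*}
Squaring and using $(u+v)^2\geq 4uv$, we find that the contribution of $p$ to $T$ is
\begin{equation}\label{amgm}
    \frac43h(z_p)^2\geq h(z)\left(\log\frac{y}{p}+0.7\right).
\end{equation}
If $p_3>y$, then $p_3$ contributes nothing, but $\log(y/p_3)$ is negative. So $p_3$ contributes at least $h(z)\log(y/p_3)$ whatever its size. If $p_1\leq z$, then \eqref{amgm} and \eqref{thetaupper} give
\begin{equation*}
    T\geq h(z)\left(\log\frac{y^2}{p_2p_3}+0.7\right)\geq h(z)(\log p_1+0.7)\geq\theta_z(p_1)^2.
\end{equation*}
If $p_1>z$, then $p_1$ contributes as well. Since $h(z)<L+0.58<\frac98L$, we get
\begin{equation*}
    T\geq h(z)\log\frac{y^3}{p_1p_2p_3}\geq h(z)\log y=\frac94L\,h(z)\geq 2h(z)^2.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{countthm}}\label{mainsect}

Theorem~\ref{mainthm} follows from Proposition~\ref{smallprop} and Theorem~\ref{countthm}, so it remains to prove the latter.

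\begin{proof}[Proof of Theorem~\ref{countthm}]
Let $W$ be the sum of $w(a)$ over the square-free $a\in\mcA$. Any other $a\in\mcA$ is divisible by $p^2$ for some $p\leq y$. If $p\leq z$, then $w(a)\leq\theta_z(a)^2$ by \eqref{wdef}. If $p>z$, we use the bound $w(a)\leq 2h(z)^2$ from Proposition~\ref{signprop}. Summing \eqref{wdef} over $\mcA$ and removing these terms, we obtain
\begin{equation}\label{Wsplit}
    W\geq W_1-W_2-W_3,
\end{equation}
where
\begin{gather*}
    W_1:=2S_1(z)-\sum_{p\leq z}\big(S_p(z)+S_{p^2}(z)\big),\\
    W_2:=\frac43\sum_{z<p\leq y}S_p(z_p),\qquad W_3:=2h(z)^2\sum_{z<p\leq y}|\mcA_{p^2}|.
\end{gather*}

We start with $W_1$. Note that $\sum_p(\log p)/p^2<-\zeta'(2)/\zeta(2)<0.57$. So, by \eqref{thetaclose} and Lemma~\ref{rslem},
\begin{equation*}
    \sum_{p\leq z}\theta_z(p)\left(\frac1p+\frac1{p^2}\right)\leq\left(1+\frac{0.55}{L}\right)(L-1.25+0.57)<L.
\end{equation*}
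Proposition~\ref{meanprop}, the crude bound $\pi(z)+1<z/3$ and \eqref{sizes} now give
\begin{equation}\label{W1bound}
    W_1\geq 2H(L-0.2)-HL-2(\pi(z)+1)\cdot 2.71z^2\geq H(L-1.01).
\end{equation}

We turn to $W_2$. For $z<p\leq y$, it follows from \eqref{meanupper}, Lemma~\ref{valuelem} and \eqref{sizes} that
\begin{equation*}
    S_p(z_p)\leq\frac{H}{p}(\log z_p+0.58+0.91)=H\,\frac{\log p}{p}\,f(\log p),
\end{equation*}
where
\begin{equation*}
    f(u):=\frac{1.5L+1.49}{u}-\frac12.
\end{equation*}
The function $f$ is positive and decreasing on $[L,9L/4]$, and $f(L)<1.1$. Also, Lemma~\ref{rslem} shows that $\sum_{z<p\leq t}(\log p)/p\leq\log(t/z)+0.15$ for $t\geq z$. By partial summation,
\begin{align*}
    \sum_{z<p\leq y}\frac{\log p}{p}f(\log p)&\leq\int_L^{9L/4}f(u)\,\mathrm{d}u+0.15f(L)\\
    &\leq(1.5L+1.49)\log\frac94-\frac58L+0.165\\
    &\leq 0.592L+1.38,
\end{align*}
since $\log(9/4)<0.811$. Therefore
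\begin{equation}\label{W2bound}
    W_2\leq H(0.79L+1.84).
\end{equation}

For $W_3$, the bounds \eqref{sizes} give
\begin{equation*}
    \sum_{z<p\leq y}|\mcA_{p^2}|\leq\sum_{z<p\leq y}\left(\frac{H}{p^2}+1\right)\leq\frac{H}{z-1}+z^{9/4}\leq\frac12Hz^{-3/4},
\end{equation*}
and so
\begin{equation}\label{W3bound}
    W_3\leq H(L+0.58)^2e^{-3L/4}\leq 0.01H.
\end{equation}

Inserting \eqref{W1bound}, \eqref{W2bound} and \eqref{W3bound} in \eqref{Wsplit}, and recalling that $L>15.35$, we conclude that
\begin{equation*}
    W\geq H(0.21L-2.86)>0.022HL.
\end{equation*}
By Proposition~\ref{signprop}, a square-free $a\in\mcA$ has positive weight only if $\Omega(a)\leq 2$, and its weight is then at most $2h(z)^2<2.2L^2$. The number of such $a$ therefore exceeds
\begin{equation*}
    \frac{H}{100L}=\frac{9\,n(n+1)}{200\log(n+1)}>\frac{n^2}{25\log n}.\qedhere
\end{equation*}
\end{proof}

\end{document}
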